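\documentclass[a4paper]{amsart}
\usepackage{amssymb,float}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Bir}{\mathbf{Bir}_{2,2}}
\newcommand{\rss}{r_{\rm ss}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Quadro-quadric Cremona transformations beyond dimension five]{Quadro-quadric Cremona transformations beyond dimension five: normal forms and irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the quadro-quadric Cremona transformations of $\p^5$, of $\p^6$ and, in terms of pencils and nets of quadrics, of $\p^7$. The spaces of such transformations of $\p^6$, $\p^7$ and $\p^8$ have respectively $9$, $12$ and $24$ irreducible components. A component made entirely of polynomial automorphisms exists in dimension $n$ if and only if $n\geq 8$.
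\end{abstract}

\maketitle

\section*{Introduction}

A birational self-map of $\p^n$ is called \emph{quadro-quadric} when both the map and its inverse have degree two. Up to linear equivalence there are three such maps in the plane and seven in $\p^3$, see \cite{PRV}. In higher dimension the general ones were studied first: Semple \cite{semple} found three types in $\p^4$, and Bruno and Verra \cite{BV} recovered these and found four types in $\p^5$. Recently Grassi and Massarenti \cite{GM} determined the irreducible components of the space of all quadratic Cremona transformations of $\p^4$.

Pirio and Russo \cite{PR2} showed that linear equivalence classes of quadro-quadric transformations of $\p^n$ correspond to rank three Jordan algebras of dimension $n+1$. With this \emph{$JC$-correspondence} they proved in \cite{PR} that there are sixteen classes in $\p^4$. They also stated without proof a list for $\p^5$, based on unpublished work of Wesseler and of Pirio. To our knowledge, neither the classes nor the irreducible components of the space $\Bir(\p^n)$ of quadro-quadric transformations have been determined for any $n\geq 6$.

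In this paper we
\begin{itemize}
\item reduce every quadro-quadric transformation, in any dimension, to one of three explicit shapes (Proposition \ref{P:shapes});
\item prove that $\Bir(\p^5)$ has exactly $38$ classes, which corrects the list in the arXiv version of \cite{PR}, and that $\Bir(\p^6)$ consists of $95$ classes and two one-parameter families (Theorem \ref{T:class});
\item prove that $\Bir(\p^7)$ consists of $168$ classes, three one-parameter families, and one class for each projective class of pencils of quadrics in $\p^4$ or of nets of quadrics in $\p^3$ (Theorem \ref{T:class});
\item list the irreducible components of $\Bir(\p^n)$ for $n\leq 8$; for $n=2,\dots,8$ their number is $1,1,3,4,9,12,24$ (Theorem \ref{T:comp});
\item show that some component of $\Bir(\p^n)$ consists entirely of maps equivalent to polynomial automorphisms of $\C^n$ if and only if $n\geq 8$ (Theorem \ref{T:poly}).
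\end{itemize}

We do not classify the individual transformations for $n\geq 8$. As Section \ref{S:one} shows, that problem contains the projective classification of all systems of $k$ quadrics in $n-k$ variables. Already the nets left as parameters for $n=7$ depend on six moduli; we refer to \cite{wall2} for their geometry.

The Peirce formulas of Section \ref{S:shapes} belong to the classical theory of cubic Jordan algebras, see \cite{jacobson,racine}. Commutative algebras satisfying $r^3=0$, which make up one of our three cases, were known up to dimension six \cite{ES,BF}, and our counts agree with those of \cite{BF}. The last result above is an analogue of the appearance of non-smoothable schemes of length eight \cite{IE,CEVV}.

\section{Notation and definitions}

\subsection{Transformations and algebras}
We work over $\C$, with $n\geq2$. If $q$ is a quadratic map, $q(\cdot,\cdot)$ is the symmetric bilinear map with $q(m,m)=q(m)$. An operator $L$ is \emph{skew} for $q$ if $q(m,Lm)=0$ for all $m$.

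Let $f$ be given by quadrics $F=(F_0,\dots,F_n)$ without common factor, and let $\cB_f$ be its base scheme. Then $f\in\Bir(\p^n)$ if and only if there is a cubic $N\neq0$ whose product with each coordinate is a quadratic form in the $F_i$. The cubic $N$ is unique up to a scalar. Two maps are \emph{equivalent} if they differ by projectivities of the source and of the target.

A rank three Jordan algebra $J$, with unity $e$, satisfies
\[
z^3-T(z)z^2+S(z)z-N(z)e=0 .
\]
The form $T(zz')$ is associative, and $S$ and $N$ are expressed through $T(z),T(z^2),T(z^3)$ by Newton's formulas. The adjoint $z^\#=z^2-T(z)z+S(z)e$ satisfies $z^{\#\#}=N(z)z$.

\begin{thm}[Pirio--Russo \cite{PR2}, in the form given in \cite{PR}]\label{T:JC}
Taking the adjoint gives a bijection from the isomorphism classes of rank three Jordan algebras of dimension $n+1$ to the equivalence classes in $\Bir(\p^n)$.
\end{thm}

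The algebra can be read off the map. Put $\Phi=F/N$, which is the inversion of $J$ up to linear maps, and choose $e$ with $N(e)\neq0$. The expansion
\begin{equation}\label{E:taylor}
-(d\Phi_e)^{-1}\Phi(e+z)=e-z+z^2+\cdots
\end{equation}
defines the product of the isotope of $J$ with unity $e$, which is isomorphic to $J$. Thus a deformation of $f$ gives a deformation of $J$, and conversely.

\subsection{Idempotents and limits}
We use the following standard facts \cite{jacobson}. The unity is a sum $e_1+\dots+e_{\rss}$ of primitive orthogonal idempotents, uniquely up to order and automorphisms of $J$. The $T(e_i)$ are positive integers with sum $3$. In the Peirce decomposition $J=\bigoplus_{i\le j}J_{ij}$, each $J_{ii}$ is the sum of $\C e_i$ and a nil ideal. The forms $T,S,N$ vanish on nilpotent elements, and a finite-dimensional nil Jordan algebra is nilpotent. As in \cite{PR2}, we call $\rss\in\{1,2,3\}$ the \emph{semi-simple rank}.

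The $e_i$ are the spectral projectors of $\sum ie_i$. So they extend continuously to nearby algebras, together with their Peirce spaces. In particular $\rss$ can only drop in a limit. On the other hand $(\dim\cB_f,\deg\cB_f)$ can only increase in a limit, for the lexicographic order, by semicontinuity of the Hilbert function.

\subsection{Systems of quadrics}\label{S:systems}
The number of $GL_d$-orbits of $k$-dimensional spaces of quadratic forms in $d$ variables is classical in the following cases. An asterisk stands for an additional one-parameter family.
\[
\begin{array}{c|cccccc}
(d,k)&(d,1)&(2,2)&(2,3)&(3,2)\text{ or }(3,4)&(3,3)&(4,2)\\ \hline
\text{orbits}&d&2&1&8&14^*&21^*
\end{array}
\]
Normal forms for $d=3$ are in \cite{wall1,AEI}. The family consists of the polar nets of smooth plane cubics other than the Fermat cubic. For $(4,2)$ see \cite[Ch.~XIII]{HP}: there are $13$ Segre symbols, of which $[1111]$ gives the family, then $8$ pencils of cones with a common vertex, and $\langle v_1v_2+v_4^2,v_1v_3\rangle$. In both families the orbits are separated by a $j$-invariant.

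\section{The three shapes of a quadro-quadric transformation}\label{S:shapes}

\subsection{Idempotents of trace one}
Let $u\in J$ be an idempotent of trace $1$, with Peirce spaces $J_0$, $M=J_{1/2}$ and $J_1$, and let $u'=e-u$. Write the cubic equation for $v+tu$ with $v\in J_0$, and for $w+tu'$ with $w\in J_1$. The coefficient of $t$ in the first and that of $t^2$ in the second give
\[
v^2-T(v)v+S(v)u'=0,\qquad w=T(w)u .
\]
Hence $J=\C u'\oplus\C u\oplus A\oplus M$, where $A=J_0\cap\ker T$, and $a^2=\nu(a)u'$ for a quadratic form $\nu$ on $A$. Associativity of the trace gives $T(M)=0$ and $T(um^2)=T(u'm^2)$ for $m\in M$. So $m^2=p(m)(u'+2u)+q(m)$ with $p(m)\in\C$ and $q(m)\in A$.

Put $a\cdot m=\rho(a)m=2am$, and set $\alpha=\dim A$, $\mu=\dim M$, so that $\alpha+\mu=n-1$. The adjoint of $xu'+yu+a+m$ is
\begin{equation}\label{E:adj}
\big(xy-p(m),\ x^2-\nu(a),\ q(m)-ya,\ a\cdot m-xm\big).
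\end{equation}
Comparing coefficients in $z^{\#\#}=N(z)z$, we find $N=y(x^2-\nu(a))-2xp(m)+2\nu(a,q(m))$ and
\begin{equation}\label{E:id}
a\cdot(a\cdot m)=\nu(a)m,\qquad q(m,a\cdot m)=p(m)a,\qquad q(m)\cdot m=p(m)m,\qquad \nu(q(m))=p(m)^2 .
\end{equation}
In particular the points $(p(m),1,q(m),m)$ are base points, so that
\begin{equation}\label{E:dim}
\dim\cB_f\geq\mu .
\end{equation}

\begin{lemma}\label{L:conv}
Suppose that $(\nu,q,\rho)$ satisfy \eqref{E:id} with $p=0$, that $\nu(q(m),\cdot)=0$ and that $A\ne0$. Then \eqref{E:adj} is quadro-quadric, with $N=y(x^2-\nu(a))$.
\end{lemma}
\begin{proof}
Polarizing \eqref{E:id} gives $q(a\cdot m)=-\nu(a)q(m)$ and $q(m)\cdot(a\cdot m)=0$. Substitution then gives $F\circ F=N\,{\rm id}$.
\end{proof}

\subsection{The three shapes}

\begin{prop}\label{P:shapes}
According as $\rss=1$, $2$ or $3$, a map $f\in\Bir(\p^n)$ is equivalent to one of the following.
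\begin{enumerate}
\item[(I)] $(x,r)\mapsto(x^2,\ r^2-xr)$. Here $r$ lies in a commutative algebra $R$ satisfying $r^3=0$, with $R^2\neq0$, and $N=x^3$.
\item[(II)] $(x,y,a,m)\mapsto(xy,\ x^2,\ q(m)-ya,\ a\cdot m-xm)$. Here $A\neq0$, $N=x^2y$ and
\begin{equation}\label{E:two}
a\cdot(a\cdot m)=0,\qquad q(m,a\cdot m)=0,\qquad q(m)\cdot m=0 .
\end{equation}
\item[(III)] $(x_i,a_i)_{i}\mapsto\big(x_jx_k-\nu_i(a_i),\ a_j\circ a_k-x_ia_i\big)_{i}$, where $\{i,j,k\}=\{1,2,3\}$. Here $a_i$ lies in a space $A_i$ with a quadratic form $\nu_i$, and the commutative products $\circ:A_j\times A_k\to A_i$ satisfy
\begin{equation}\label{E:three}
a_i\circ(a_i\circ a_j)=\nu_i(a_i)a_j,\qquad \tau=\nu_i(a_i,a_j\circ a_k)\text{ does not depend on }i .
\end{equation}
In this case $N=x_1x_2x_3-\sum x_i\nu_i(a_i)+2\tau$.
\end{enumerate}
Conversely, all these maps are quadro-quadric. Two of them are equivalent if and only if they have the same shape and isomorphic data, up to a permutation of the indices in case {\rm(III)}.
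\end{prop}

\begin{proof}
If $\rss=1$, then $J=\C e\oplus R$ with $R$ nil, which gives (I). If $\rss=2$, the two idempotents are $u$ and $u'$ as above, and the elements of $A$ are nilpotent. So $\nu=0$, hence $p=0$, which gives (II). If $\rss=3$, each $e_i$ has trace one, so $J_{ii}=\C e_i$. Put $A_i=J_{jk}$ and $a_j\circ a_k=2a_ja_k$. Then $a_i^2=\nu_i(a_i)(e_j+e_k)$, the adjoint is (III), and \eqref{E:three} follows by comparing coefficients in $z^{\#\#}=N(z)z$.

For the converse we check that $F\circ F=N\,{\rm id}$. In case (I) this needs $r^2r^2=0$, which follows from the linearized identity $r^2s+2r(rs)=0$. Case (II) is Lemma \ref{L:conv}. In case (III) it needs
\[
\nu_k(a_i\circ a_j)=\nu_i(a_i)\nu_j(a_j),\qquad (a_k\circ a_i)\circ(a_i\circ a_j)=2\tau a_i-\nu_i(a_i)\,a_j\circ a_k ,
\]
and both follow from \eqref{E:three} and its polarization.

In each case \eqref{E:taylor} returns the product built from the data by the formulas above. So this product defines the Jordan algebra of $F$, and the data are its Peirce components. The last assertion follows from Theorem \ref{T:JC} and the uniqueness of the $e_i$.
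\end{proof}

The maps of shape (I) are exactly those equivalent to a polynomial automorphism of $\C^n$. Indeed, for such an automorphism $N$ is the cube of the equation of the hyperplane at infinity.

\section{Classification of $\Bir(\p^n)$ for $n\leq7$}

We take the three shapes in turn. The lemmas are proved for $n\leq8$, for use in Section \ref{S:comp}.

\subsection{Semi-simple rank three}\label{S:three}
Put $\alpha_i=\dim A_i$, so that $\alpha_1+\alpha_2+\alpha_3=n-2$. If $\nu_i\neq0$, then $\alpha_j=\alpha_k$ by \eqref{E:three}. We write $a,b,c$ for elements of $A_1,A_2,A_3$, and we solve \eqref{E:three} whenever $\alpha_1\geq\alpha_2\geq\alpha_3$ and $\alpha_3\leq1$. This covers all cases with $n\leq7$.

\begin{itemize}
\item $(\alpha_1,0,0)$. The only datum is $\nu_1$, so there are $\alpha_1+1$ classes.
\item $(\alpha_1,\alpha_2,0)$ with $\alpha_2\geq1$. All data vanish, so there is one class.
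\item $(1,1,1)$. The products are given by arbitrary scalars $\lambda_1,\lambda_2,\lambda_3$, and $\nu_i(a_i)=\lambda_j\lambda_ka_i^2$. The nonzero $\lambda_i$ can be scaled to $1$, so there are four classes.
\item $(\alpha_1,1,1)$ with $\alpha_1\geq2$. Here $\nu_2=\nu_3=0$. Write $a\circ b=\beta(a)b$, $a\circ c=\gamma(a)c$ and $b\circ c=bc\,v$, with $v\in A_1$. Then \eqref{E:three} says that $\nu_1=\beta\gamma$, and that $v=0$ or $\beta=\gamma=0$. There are five classes: one with $v\neq0$, and four with $v=0$ and $(\beta,\gamma)=(0,0)$, $(a_1,0)$, $(a_1,a_1)$ or $(a_1,a_2)$, in coordinates on $A_1$.
\item $(\alpha_1,\alpha_2,1)$ with $\alpha_2\geq2$. Here $\nu_1=\nu_2=0$. Write $a\circ b=\theta(a,b)$, $a\circ c=c\,\varphi(a)$, $b\circ c=c\,\psi(b)$ and $\nu_3=\lambda c^2$. Then \eqref{E:three} says that $\varphi\psi=\lambda$ and $\psi\varphi=\lambda$, and that $\theta=0$ or $\varphi=\psi=0$. If $\theta\neq0$, the class is given by $\rk\theta$. If $\lambda\ne0$, then $\alpha_1=\alpha_2$ and there is one class. Otherwise the class is given by $(\rk\varphi,\rk\psi)$, a pair with sum at most $\alpha_2$, unordered if $\alpha_1=\alpha_2$. For $(2,2,1)$ this makes $2+1+4=7$ classes.
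\end{itemize}

For $n=5,6,7$ we obtain respectively $4+1+4=9$, $5+2+5=12$ and $6+2+5+7=20$ classes.

\subsection{Semi-simple rank two}\label{S:two}
Let $\cP(\alpha,\mu)$ be the family of maps (II) with $\rho=0$. Then $q$ is arbitrary, and the class is determined by the span of its components, a system of at most $\alpha$ quadrics in $\mu$ variables. Summing over $\mu=0,\dots,n-2$ and using Section \ref{S:systems}, we find for $n=5,6,7$ respectively
\[
1+2+5+4=12,\qquad 1+2+6+12+5=26,\qquad 1+2+6+26^*+26^*+6=67^{**}
\]
classes.

Now let $\rho\neq0$. Choose coordinates $(m_1,\dots,m_t,s_1,\dots,s_k)$ on $M$ such that the subspace $A\cdot M$ is defined by $m_1=\dots=m_t=0$. We record $a\cdot m$ by its last $k$ components.

\begin{lemma}\label{L:two}
Assume \eqref{E:two}, $\rho\neq0$ and $\alpha+\mu\leq7$. In suitable coordinates one of the following holds, where in {\rm(c)--(g)} we have $k\geq2$ and $A\cdot(A\cdot M)=0$.
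\begin{enumerate}
\item[(a)] $k=1$, $a\cdot m=a_1m_1+\dots+a_jm_j$, and $q=q(m_1,\dots,m_t)$ satisfies $m_1q_1+\dots+m_jq_j=0$.
\item[(b)] $(\alpha,\mu)=(2,4)$, $(2,5)$ or $(3,4)$, and
\[
a\cdot m=(a_1m_1,\ a_2m_1,\ a_1s_2-a_2s_1+\kappa a_3m_1),\qquad q=(0,0,\kappa'm_1^2),\qquad\kappa\kappa'=0 .
\]
For $\alpha=2$ the terms in $\kappa,\kappa'$ are absent.
\item[(c)] $q=0$.
\item[(d)] $t=1$, $a\cdot m=(a_1m_1,\dots,a_km_1)$ and $q=m_1^2b$ with $b\in\ker\rho$.
\item[(e)] $\mu=4$ or $(\alpha,\mu)=(2,5)$. Moreover $a\cdot m=(a_1m_1,a_1m_2)$ and $q=q^0(m_1,\dots,m_t)+(m_1s_2-m_2s_1)b$, with $q^0$ and $b$ valued in $\ker\rho$.
\item[(f)] $\alpha=3$, $t=k=2$, $\rk\rho=2$ and $q=h(m_1,m_2)b$ with $b\in\ker\rho$.
\item[(g)] $\alpha=3$, $t=k=2$ and $\rho$ is injective. Either $A$ is the space of symmetric $2\times2$ matrices, $a\cdot m=\adj(a)(m_1,m_2)^T$ and $q=\kappa\,(m_im_j)_{ij}$; or $a\cdot m=(m_1a_2-m_2a_1,\ m_1a_3)$ and $q=(\ell m_1,\ell m_2,0)$ for a linear form $\ell(m_1,m_2)$.
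\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:two} the operators $\rho(a)$ have square zero, anticommute and are skew for $q$. We use two remarks throughout. First, $q(m)$ lies in the kernel of $a\mapsto a\cdot m$. Second, if $A\cdot m=A\cdot M$ for general $m$, then $q(M,A\cdot M)=0$, so that $q$ depends only on $m_1,\dots,m_t$. They give (a) when $k=1$.

Suppose that $\rho(e_1)\rho(e_2)\neq0$ for two basis vectors $e_1,e_2$ of $A$. Then $M$ contains a free module of rank one over the exterior algebra on $e_1,e_2$. It is a direct summand, because this algebra is self-injective. If $\alpha=2$ we get (b), with $q=0$ by the first remark. If $\alpha=3$, then $M$ is this free module. After subtracting a combination of $e_1,e_2$ from the third basis vector, it acts as $\kappa\rho(e_1)\rho(e_2)$ on the generator, hence on $M$. If $\kappa\neq0$, then $q=0$. If $\kappa=0$, then $q=(0,0,h)$, and $\rho(e_1)$, $\rho(e_2)$ and their product are skew for $h$. Their values at a general $m$ span $A\cdot M$, so $h=\kappa'm_1^2$.

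From now on $A\cdot(A\cdot M)=0$, $k\geq2$ and $q\neq0$. If $t=1$ we get (d). Otherwise $\mu\geq4$ and $\alpha\leq3$.

Two independent operators with everywhere proportional values have the same one-dimensional image. So if $\rk\rho\leq2$, the kernel of $a\mapsto a\cdot m$ equals $\ker\rho$ for general $m$. Then $q$ takes its values in $\ker\rho$, which must be nonzero. For $\rk\rho=2$ this gives (f). For $\rk\rho=1$ we have $k\leq t$ and $\mu\leq5$, so $k=2$, and solving $q(m,a\cdot m)=0$ gives (e).

If $\rk\rho=3$, then $A$ is a hyperplane in the space of $2\times2$ matrices. There are two such hyperplanes up to equivalence, and the two remarks give (g).
\end{proof}

Case (a) defines irreducible families $\cG_j(\alpha,\mu)$. For $j=2$ we use the coordinates in which
\[
a\cdot m=m_1a_2-m_2a_1,\qquad (q_1,q_2)=(\ell m_1,\ell m_2).
\]
We denote by $\cF$ the irreducible family (f), and by $\cH$ the irreducible family (e) with $(\alpha,\mu)=(2,5)$.

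Assume now that $\alpha+\mu\leq6$, so that (f) and (g) do not occur. In the other cases the complete invariants are as follows.
\begin{itemize}
\item For $\cG_1$: the line $\langle m_1\rangle$ and the system $\langle q_2,\dots,q_\alpha\rangle$, up to $GL_t$. This is a point and at most two binary quadrics, or a line and a conic in the plane.
\item For $\cG_2$: the plane $\langle m_1,m_2\rangle$, the form $\ell$ up to a scalar, and $q_3$ up to a scalar and modulo $\ell\langle m_1,m_2\rangle$.
\item For (c): the tensor $\rho$, which has $k=2$ and reduces to format at most $2\times2\times2$.
\item For (d): whether $b$ vanishes.
\item For (e): the rank of $q^0$ if $b=0$. If $b\neq0$, then $q^0$ is removed by adding linear forms in $m_1,m_2$ to $s_1,s_2$.
\end{itemize}
The resulting normal forms are listed in Table \ref{Tab:two}. Each gives one class for every pair $(\alpha,\mu)$ at least as large, in both entries, as the one indicated.

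\begin{table}[H]
\centering\small
\begin{tabular}{|l|c|l|}\hline
$a\cdot m$&$(\alpha,\mu)$&$q$ (components not shown are zero)\\ \hline\hline
$a_1m_1$&$(1,2)$&$0$\\
&$(2,2)$&$q_2=m_1^2$\\
&$(2,3)$&$q_2=m_2^2,\ \ m_1m_2,\ \ m_1^2+m_2^2$\\
&$(2,4)$&$q_2=m_2m_3,\ \ m_1m_2+m_3^2,\ \ m_1^2+m_2m_3$\\
&$(3,3)$&$(q_2,q_3)=(m_1^2,m_1m_2),\ (m_2^2,m_1m_2),$\\
&&\qquad\qquad$(m_1^2,m_2^2),\ (m_1^2+m_2^2,m_1m_2)$\\ \hline
$m_1a_2-m_2a_1$&$(2,3)$&$\ell=0,\ \ m_1$\\
with $(q_1,q_2)=(\ell m_1,\ell m_2)$&$(2,4)$&$\ell=m_3$\\
&$(3,3)$&$(\ell,q_3)=(0,m_1^2),\ (0,m_1m_2),\ (m_1,m_2^2)$\\ \hline
$(a_1m_1,a_2m_1)$&$(2,3)$&$0$\\
&$(3,3)$&$q_3=m_1^2$\\ \hline
$(a_1m_1,a_1m_2)$&$(1,4)$&$0$\\
&$(2,4)$&$q_2=m_1^2,\ \ m_1m_2,\ \ m_1s_2-m_2s_1$\\ \hline
$(a_1m_1,a_2m_2)$&$(2,4)$&$0$\\ \hline
$(a_1m_1,a_1m_2+a_2m_1)$&$(2,4)$&$0$\\ \hline
$(a_1m_1,a_2m_1,a_1s_2-a_2s_1)$&$(2,4)$&$0$\\ \hline
\end{tabular}\medskip
\caption{Maps of shape (II) with $\rho\neq0$, for $n\leq7$.}\label{Tab:two}
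\end{table}

The table has $1,1,7,18$ entries with $\alpha+\mu=3,4,5,6$. For $n=5,6,7$ it therefore gives $2+1=3$, $3+2+7=12$ and $4+3+14+18=39$ classes.

\subsection{Semi-simple rank one}\label{S:one}
The algebra $R$ is nilpotent of dimension $n$, and linearizing $r^3=0$ gives $a(bc)+b(ca)+c(ab)=0$. Put $R^{i+1}=R\,R^i$ and $d_i=\dim R^i/R^{i+1}$. The identity shows that $R^iR^j\subset R^{i+j}$.

If $R^4=0$, choose a splitting $R=V\oplus W\oplus Z$ of this filtration. Then
\begin{equation}\label{E:R}
(v,w,z)^2=\big(0,\ q(v),\ \sigma(v,w)+g(v)\big),\qquad\sigma(v,q(v))=0 ,
\end{equation}
with $q,g$ quadratic and $\sigma$ bilinear. So $q$ is a system of $d_2$ independent quadrics in $d_1$ variables, $\sigma$ is a system of $d_3$ independent linear syzygies of $q$, and $g$ is arbitrary. Changing the splitting fixes $q$ and $\sigma$ and replaces $g$ by
\begin{equation}\label{E:g}
g(v)+\sigma(v,\varphi v)+\psi q(v),
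\end{equation}
with arbitrary linear maps $\varphi:V\to W$ and $\psi:W\to Z$. Scaling $V,W,Z$ with weights $1,2,3$ rescales $g$. In particular the algebras with $R^3=0$ correspond exactly to systems of $d_2$ quadrics in $d_1$ variables.

\begin{lemma}\label{L:hilb}
If $n\leq8$, then either $R^4=0$ and $d_3\leq1$, or $(d_1,d_2,\dots)$ is $(2,3,2)$, $(3,3,2)$ or $(2,3,2,1)$.
\end{lemma}

\begin{proof}
Apply \eqref{E:R} to $R/R^4$. Two independent quadrics have at most one linear syzygy, so $d_3\geq2$ forces $d_2\geq3$ and $d_1\geq2$. Also $d_1=2$ forces $d_2\leq3$ and $d_3\leq2$. It remains to exclude $d_3=1$ with $d_4\neq0$.

In that case take a nonzero linear form $\lambda$ on $R^4/R^5$. For $a,b\in V$ and $w\in W$ we have $\lambda(a(bw))=\ell(a)\sigma(b,w)$, with $\ell\neq0$. Since $a(ab^2)=-\frac12a^2b^2$ is symmetric in $a$ and $b$,
\[
\ell(a)\sigma(a,q(b))=\ell(b)\sigma(b,q(a)).
\]
Hence $\sigma(a,q(b))=\ell(b)\omega(a,b)$ with $\omega$ bilinear and symmetric. Taking $a=b$ gives $\omega=0$. So $\sigma=0$, a contradiction.
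\end{proof}

Let $n\leq7$ and $R^3\neq0$. For $(2,3,2)$ the data $q,\sigma$ are unique, and \eqref{E:g} removes $g$. Otherwise $\sigma$ is a single bilinear form, of rank $2$ or $3$.

If it has rank $2$, then $\sigma=v_1w_2-v_2w_1$, and $q=(\ell v_1,\ell v_2)$ or $q=(\ell v_1,\ell v_2,h)$. We may take $\ell=v_1$ or $\ell=v_3$. Both $h$ and $g$ are defined up to scalars, $h$ modulo $\ell\langle v_1,v_2\rangle$, and $g$ modulo $h$ and the ideal $(v_1,v_2)$. What remains is the action of the stabilizer of $\langle v_1,v_2\rangle$ and $\langle\ell\rangle$, and completing squares gives the forms in Table \ref{Tab:one}.

If it has rank $3$, then $(d_1,d_2)=(3,3)$, $\sigma=\sum v_iw_i$, and $g$ can be removed. By exactness of the Koszul complex, $q(v)=v\times\Theta v$ for a $3\times3$ matrix $\Theta$. This matrix is defined up to conjugation, scaling and addition of scalars. The components of $q$ are dependent exactly when some $\Theta-\lambda$ has rank at most $1$. So $\Theta$ is cyclic, and the class is given by its characteristic polynomial up to affine substitutions.

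\begin{table}[H]
\centering\small
\begin{tabular}{|c|l|c|}\hline
$(d_1,d_2,d_3)$&Data ($\sigma=v_1w_2-v_2w_1$ and $g=0$ unless stated)&Classes\\ \hline\hline
$(2,2,1)$&$\ell=v_1$&1\\ \hline
$(3,2,1)$&$\ell\in\{v_1,v_3\}$,\ \ $g\in\{0,v_3^2\}$&4\\
$(2,3,1)$&$\ell=v_1$,\ \ $h=v_2^2$&1\\ \hline
$(4,2,1)$&$\ell=v_1$,\ \ $g\in\{0,\ v_3^2,\ v_3v_4\}$&3\\
&$\ell=v_3$,\ \ $g\in\{0,\ v_3^2,\ v_4^2,\ v_3v_4,\ v_3^2+v_4^2\}$&5\\
$(2,3,2)$&$q=(v_1^2,v_1v_2,v_2^2)$,\ \ $\sigma=(v_1w_2-v_2w_1,\ v_1w_3-v_2w_2)$&1\\
$(3,3,1)$&$\ell=v_3$,\ \ $h\in\{v_3^2,\ v_3^2+v_1^2,\ v_3^2+v_1v_2\}$&3\\
&$\ell=v_3$,\ \ $h\in\{v_1^2,\ v_1v_2\}$,\ \ $g\in\{0,v_3^2\}$&4\\
&$\ell=v_1$,\ \ $h\in\{v_3^2,\ v_3^2+v_2^2\}$&2\\
&$\ell=v_1$,\ \ $h\in\{v_2v_3,\ v_1v_3+v_2^2,\ v_1v_3,\ v_2^2\}$,\ \ $g\in\{0,v_3^2\}$&8\\
&$\sigma=\sum v_iw_i$,\ \ $\det(t-\Theta)\in\{t^3,\ t^2(t-1),\ t(t-1)(t-\lambda)\}$&$2^*$\\ \hline
\end{tabular}\medskip
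\caption{Maps of shape (I) with $R^3\neq0$, for $n\leq7$. The parameter $\lambda\ne0,1$ is taken modulo the usual action of $S_3$.}\label{Tab:one}
\end{table}

\subsection{Quadro-quadric Cremona transformations of $\p^5$, $\p^6$ and $\p^7$}
We collect the counts. In the last line the systems with $(d_1,d_2)=(5,2)$ or $(4,3)$ are left out.
\[
\begin{array}{c|c|c|c|c|c|c}
n&\text{(III)}&\text{(II)},\ \rho=0&\text{(II)},\ \rho\neq0&\text{(I)},\ R^3=0&\text{(I)},\ R^3\neq0&\text{total}\\ \hline
4&4&6&1&3+2&0&16\\
5&9&12&3&4+8+1&1&38\\
6&12&26&12&5+21^*+14^*&5&95^{**}\\
7&20&67^{**}&39&6+8&28^*&168^{***}
\end{array}
\]
The first line recovers the theorem of \cite{PR}. The others prove the following result.

\begin{thm}\label{T:class}
For $n\leq7$, every quadro-quadric Cremona transformation of $\p^n$ belongs to exactly one of the classes described in Sections \ref{S:three}--\ref{S:one}.
\begin{enumerate}
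\item In $\p^5$ there are $38$ classes.
\item In $\p^6$ there are $95$ classes and two one-parameter families of classes. The latter consist of the maps
\begin{equation}\label{E:sys}
(x,v,w)\longmapsto(x^2,\ xv,\ q(v)-xw)
\end{equation}
where $q$ is the pencil of quadrics through a smooth elliptic quartic of $\p^3$, or the polar net of a smooth plane cubic other than the Fermat cubic.
\item In $\p^7$ there are $168$ classes, three one-parameter families of classes, and the maps \eqref{E:sys} with $q$ a pencil of quadrics in $\p^4$ or a net of quadrics in $\p^3$. Two of these last maps are equivalent if and only if the systems of quadrics are projectively equivalent.
\end{enumerate}
\end{thm}

The table for $\p^5$ in the arXiv version of \cite{PR} has $39$ rows. Its rows $\mathcal J_{126}^0$ and $\mathcal J_{126}^1$ become equivalent to $\mathcal J_{124}^0$ and $\mathcal J_{124}^1$ when $z+t$ is taken as a coordinate, and the map $(xy,x^2,-yz,-yt,-yu,-yv)$ is missing from it.

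\section{The irreducible components of $\Bir(\p^n)$ for $n\leq8$}\label{S:comp}

Every family is understood to contain all maps equivalent to its members. Limits may be computed in the Grassmannian of linear systems of quadrics, and $\eps$ always tends to $0$.

\subsection{Components of semi-simple rank three}\label{S:comp3}
The locus $\rss=3$ is open, and nearby maps in it have the same $\alpha_i$ and nearby data. By Proposition \ref{P:shapes}, its components therefore correspond to those of the varieties \eqref{E:three}, up to permutations of the indices. For $\alpha_3\leq1$ and any $n$, we read them from Section \ref{S:three}.
\begin{itemize}
\item If $\alpha_3=0$, and for $(1,1,1)$, the variety is an affine space.
\item For $(\alpha_1,1,1)$ with $\alpha_1\geq2$ there are two components, $\beta=\gamma=0$ and $v=0$.
\item For $(\alpha_1,\alpha_2,1)$ with $\alpha_2\geq2$, one component is $\varphi=\psi=0$. If $\alpha_1>\alpha_2$, the locus $\theta=0$ gives $\alpha_2+1$ more, with $\rk\varphi+\rk\psi=\alpha_2$. If $\alpha_1=\alpha_2$ it gives only one, because a pair with $\lambda=0$ is a direct sum of pairs of scalars, each of which deforms to $\varphi\psi=\eps$.
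\end{itemize}
For $n\leq8$ only $(2,2,2)$ is left.

\begin{lemma}\label{L:222}
There are two components with $\alpha_1=\alpha_2=\alpha_3=2$. Their general members are the adjugate of $3\times3$ matrices, and $(\det B,\ xB,\ Bw,\ Bw')$ with $B$ a $2\times2$ matrix and $w,w'\in\C^2$.
\end{lemma}

\begin{proof}
The first map comes from $M_3(\C)^+$, where $A_i=\langle E_{jk},E_{kj}\rangle$.

Suppose that two of the $\nu_i$ are nonzero. Then the three idempotents are strongly connected. By the coordinatization theorem \cite[Ch.~III]{jacobson}, $J$ is the algebra of hermitian $3\times3$ matrices over a unital algebra with involution $D\simeq J_{12}$, whose symmetric elements form $J_{11}=\C$. So $D=\C[t]/(t^2-\lambda)$ with $\bar t=-t$. For $\lambda\neq0$ this gives $M_3(\C)^+$, and for $\lambda=0$ a limit of it.

Suppose that only $\nu_1$ is nonzero. Take an orthogonal basis $a',a''$ of $A_1$ with $\nu_1(a')=1$, and identify $A_2$ with $A_3$ through $a'$. Then $a''$ acts by a matrix $K$ on $A_2$ and by $-K$ on $A_3$, with $K^2=-\nu_1(a'')$. By \eqref{E:three}, $b\circ c$ is orthogonal to $a'$ and alternating. So $b\circ c=\kappa\det(b,c)a''$, and $b\circ(b\circ c)=0$ gives $\kappa K=0$. Since $K^2$ is scalar, there are three cases.
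\begin{itemize}
\item $\kappa=0$ and $K$ is scalar. For $K\ne0$ this is the second map of the statement.
\item $\kappa=0$ and $K$ is traceless. In $M_3(\C)^+$ the matrix $K$ has opposite nonzero eigenvalues. So the general datum is the limit obtained by multiplying the bases of $A_2,A_3$ by $\eps$.
\item $\kappa\neq0$ and $K=0$. This is the limit obtained by also multiplying $a''$ by $\eps^2$.
\end{itemize}
Near a datum with $K$ scalar and nonzero, $K$ is not traceless. So the second map is not a limit of the first. The first is not a limit of the second, since its cubic $N$ is irreducible.

Suppose finally that all $\nu_i$ vanish. We show that the datum is a limit of the previous ones. If some triple product is nonzero, we may assume that $A_1\circ(A_1\circ A_2)\neq0$. Then $A_2\oplus A_3$ is the exterior algebra of $A_1$, with even part $A_2$. The map $a\mapsto a\circ b$ is injective for general $b$, so $b\circ(b\circ c)=0$ gives $A_2\circ A_3=0$. It suffices to deform the exterior algebra into a Clifford algebra.

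Assume then that all triple products vanish. If only $A_2\circ A_3$ can be nonzero, the general datum is $b\circ c=(b_1c_1,b_2c_2)$. It is the limit of $M_3(\C)^+$ under the scaling of $A_1,A_2,A_3$ by $\eps^2,\eps,\eps$. If at least two products are nonzero, the image of each of them is a line $\C z_i\subset A_i$ annihilated by all products. Complete $z_i$ to a basis $g_i,z_i$.
\begin{itemize}
\item With three nonzero products we may take $g_j\circ g_k=z_i$. This is the limit of $M_3(\C)^+$ for $g_i=\eps E_{jk}$ and $z_i=\eps^2E_{kj}$, with $(i,j,k)$ cyclic.
\item With two, we have $a\circ g_2=\beta(a)z_3$ and $a\circ g_3=\gamma(a)z_2$. Deform by $a\circ z_3=\eps\gamma(a)g_2$, $a\circ z_2=\eps\beta(a)g_3$ and $\nu_1=\eps\beta\gamma$.\qedhere
\end{itemize}
\end{proof}

\subsection{Components of semi-simple rank two}
Consider the families
\begin{equation}\label{E:list}
\begin{gathered}
\cP(\alpha,\mu)\quad\text{with }\alpha\geq2,\ \mu\geq1,\ (\alpha,\mu)\neq(2,2),\\
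\cG_1(2,3),\quad\cG_2(3,3),\quad\cG_2(4,3),\quad\cG_1(3,4),\quad\cG_3(3,4),\quad\cF,\quad\cG_1(2,5),\quad\cH .
\end{gathered}
\end{equation}

\begin{lemma}\label{L:cover2}
For $n\leq8$, a map with $\rss=2$ is a limit of maps with $\rss=3$, or of maps in one of the families \eqref{E:list}.
\end{lemma}

\begin{proof}
We go through the families $\cP(\alpha,\mu)$ and the cases of Lemma \ref{L:two} that are not in \eqref{E:list}.

\emph{Deformations with $\nu\neq0$ and $p=0$.} In each case below the deformed $q$ takes its values in the kernel of the deformed $\rho$. So Lemma \ref{L:conv} applies, and $\rss=3$ because $N$ is reduced.
\begin{itemize}
\item Let $q=0$ and $A\cdot(A\cdot M)=0$. This covers (c), $\cP(\alpha,0)$ and $\cG_1(1,\mu)$. Replace $\rho(a)$ by $\rho(a)+\eps a_1\iota$, where $\iota$ fixes the $m_i$ and changes the sign of the $s_i$.
\item For (d) and $\cG_1(\alpha,2)$, deform $\rho$ in the same way and take $q=m_1(m_1-2\eps s_1)b$.
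\item For (b) with $\alpha=2$, replace the exterior algebra by the Clifford algebra of $\eps^2a_1^2$. If $\mu=5$, let $a$ act by $\eps a_1$ on the remaining line.
\item For (b) with $\alpha=3$, let $M$ be the quaternion algebra with $i^2=j^2=\eps$. Let $a$ act as left multiplication by $a_1i+a_2j+\kappa a_3ij$, and replace $m_1^2$ by the reduced norm.
\item For (e) with $\mu=4$, take $\rho(a)(m_1,m_2,s_1,s_2)=a_1(\eps s_1,\eps s_2,m_1,m_2)$ and subtract $\eps q^0(s_1,s_2)$ from $q$.
\item The general member of $\cG_1(2,4)$ has $q_2=m_1^2+m_2^2+m_3^2$. Add $\eps^2s_1^2$ to $q_2$ and take $\rho(a)(m_1,m_2,m_3,s_1)=a_1(-\eps^2s_1,-\eps m_3,\eps m_2,m_1)$.
\end{itemize}

\emph{The family $\cP(1,\mu)$.} Its members are the limits of the systems $(x-\eps a)\langle x+\eps a,y,m\rangle+\langle q(m)-ya\rangle$. These have shape (III) with $\alpha_2=\alpha_3=0$.

\emph{Limits of adjugates.} The $2\times2$ minors of a $3\times3$ matrix $\left(\begin{smallmatrix}y&u^T\\ v&B\end{smallmatrix}\right)$ are, up to sign, $\det B$ and the entries of $yB-vu^T$, $\adj(B)v$ and $\adj(B)^Tu$. For $u=v=(m_1,m_2)$ and $B=\left(\begin{smallmatrix}a_1&x/\eps\\ x/\eps&a_2\end{smallmatrix}\right)$, their span tends to the general member of $\cP(2,2)$.

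Next take $B=a+(x/\eps)\Omega$, with $a$ symmetric and $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $u$ tend to $u_0$. The limit contains $x^2$, $xy$, $xv$, $xu_0$ and the symmetric part of $ya-vu_0^T$.
\begin{itemize}
\item For $v=(m_1,m_2)$ and $u=v+\eps s$, the sum $\adj(B)v+\adj(B)^Tu$ tends to $2\adj(a)v+x\Omega s$. This gives the general member of the first case of (g).
\item For $v=(m_3,m_2)$ and $u=(m_1,m_3+\eps s_1)$, the first entry of $\adj(B)^Tu$ minus the second entry of $\adj(B)v$ tends to $m_1a_{22}-m_2a_{11}+xs_1$. This gives the general member of $\cG_2(3,4)$, which has $\ell=m_3$ and $q_3=m_1m_2+m_3^2$.
\end{itemize}

\emph{The family $\cG_2(2,\mu)$ and the second case of} (g). For a general member, $\ell$ and $m_1$ are independent. Take the system spanned by $x\langle y,m_1,\dots,m_t,x+\eps a_1\rangle$ and the minors of
\[
\begin{pmatrix}y&m_1&m_2+\eps s_1\\ \ell&a_1+x/\eps&a_2\end{pmatrix}.
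\]
In suitable coordinates it reads $(\det B,xB,xu,Bw)$, so $\rss=3$. Its limit is the general member of $\cG_2(2,\mu)$. Now add the two determinants formed by the column $(\eps s_2,a_3)^T$ with the first two columns. They tend to $ya_3$ and $m_1a_3-xs_2$. For $t=2$ this exhibits the second case of (g) as a limit of $(\det B,xB,Bw,Bw')$.

\emph{The families $\cG_1(3,3)$ and $\cG_1(4,3)$.} After a linear change of $a_2,\dots,a_\alpha$ we have $q_2=\ell m_1$. Deform into $\cG_2(\alpha,3)$ by $a\cdot m=a_1m_1-\eps a_2m_2$ and $q_1=\eps\ell m_2$.
\end{proof}

\begin{lemma}\label{L:comp2}
Each family in \eqref{E:list} is dense in its own irreducible component of $\Bir(\p^n)$. For the families $\cP(\alpha,\mu)$ this holds for every $n$.
\end{lemma}

\begin{proof}
A map close to one of shape (II) can be written as in \eqref{E:adj}, with the same $(\alpha,\mu)$ and nearby data.

\emph{The families $\cP(\alpha,\mu)$.} For fixed $q$, the two middle equations of \eqref{E:id} are linear in $(\rho,p)$. We claim that for general $q$ they force $\rho=0$, hence $p=0$ and $\nu=0$. The same then holds for all nearby $q$, so all nearby maps lie in $\cP(\alpha,\mu)$.

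The operator $\rho(a)$ is skew for $\lambda\circ q$ whenever $\lambda\in A^*$ vanishes at $a$. For $\mu=1$ this proves the claim. For $\alpha\geq3$ and general $a$, these forms include a pair $\sum m_i^2$, $\sum c_im_i^2$ with distinct $c_i$, and no nonzero operator is skew for both. For $\alpha=2$ and $\mu\geq3$, the ideal $(q_1,q_2)$ is saturated and has no linear syzygy. So $q(m)\cdot m=p(m)m$ implies first that $p\in\langle q_1,q_2\rangle$, and then that each $\rho(a)$ is scalar. Being skew for a nonzero form, $\rho(a)$ vanishes.

\medskip
By Lemma \ref{L:cover2}, it remains to show that the general member of each other family is not a limit of maps with $\rss=3$, nor of another family of \eqref{E:list} with the same $(\alpha,\mu)$. It is not a limit of $\cP(\alpha,\mu)$, since $\rho\neq0$.

Let $\cQ$ be the space of quadrics on $M$ spanned by $p$ and the components of $q$. For a nearby map with $\rss=3$, number the idempotents so that $u=e_1$ and $\alpha_2\geq\alpha_3$. Then $\alpha_1=\alpha-1\geq1$ and $M=A_2\oplus A_3$, and $\cQ$ is spanned by $\nu_2$, $\nu_3$ and the components of $a_2\circ a_3$. We note that
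\begin{equation}\label{E:hyp}
\text{if $\alpha_3\leq1$ and $\mu\geq3$, then $\cQ$ vanishes on a hyperplane of $M$.}
\end{equation}
Indeed, if $\nu_2=0$ then $\cQ$ vanishes on $A_2$. If $\nu_2\neq0$, then $\alpha_1=\alpha_3=1$, and one of the forms $\beta,\gamma$ of Section \ref{S:three} divides $\cQ$. The conclusion of \eqref{E:hyp} passes to limits.

\emph{The families $\cG_2(3,3)$ and $\cG_2(4,3)$.} Here $\mu=3$ and $\cQ=\langle m_1^2,m_1m_2,m_2^2\rangle$, so \eqref{E:hyp} excludes $\rss=3$.

\emph{The family $\cG_1(2,3)$.} In general $q=(0,m_1^2+m_2^2)$. On $y\neq0$ the base scheme is the reduced quadric threefold $x=a_1=q_2-ya_2=0$, and it meets $y=0$ in dimension $2$. So $(\dim\cB_f,\deg\cB_f)=(3,2)$. Since $\cQ\neq0$, a nearby map with $\rss=3$ would lie in the component of $(\det B,xB,Bw)$. The base scheme of that map contains a Segre threefold of degree $3$, so this is impossible.

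\emph{The families with $(\alpha,\mu)=(3,4)$.} On $y\neq0$ the base scheme is the smooth fourfold $x=0$, $a=q(m)/y$. Call its closure $Y$. For general members (see Table \ref{Tab:comp}) we find the following.
\begin{itemize}
\item For $\cG_1(3,4)$, $Y$ is an intersection of two quadrics in $x=a_1=0$, and $\cB_f$ meets $y=0$ in dimension $3$.
\item For $\cG_3(3,4)$, we have $\cQ=\langle m_2m_3,m_1m_3,m_1m_2\rangle$. So $Y$ is a cone over the image of $\p^3$ by the quadrics through three points, and has degree $5$. Again $\cB_f$ meets $y=0$ in dimension $3$.
\item For $\cF$, $Y$ is a quadric. The only other four-dimensional component is $x=y=m_1=m_2=0$. At its generic point the ideal is $(x^2,\ y,\ m_i-xs_i/a_i)$, of colength $2$.
\end{itemize}
So $\dim\cB_f=4$ in the three cases, and $(\rk\rho,\ k,\ \dim\cQ,\ \deg\cB_f)$ equals respectively
\[
(1,1,2,4),\qquad(3,1,3,5),\qquad(2,2,1,4).
\]
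In a limit the first three entries can only drop and the last can only increase. Hence none of the three families is a limit of another.

A map of $\p^8$ with $\rss=3$ has $\dim\cB_f\geq5$ by \eqref{E:dim}, unless it lies in one of the components of Lemma \ref{L:222}. The general base scheme of the first is $\p^2\times\p^2$, of degree $6$. That of the second contains $\p^1\times\p^3$, of degree $4$, and the linear space $\{B=0\}=\p^4$. The degree thus excludes all these possibilities, except that of $\cG_3(3,4)$ being a limit of the second component. This last one is excluded because the general base scheme in $\cG_3(3,4)$ contains no $\p^4$.

\emph{The families with $(\alpha,\mu)=(2,5)$.} Here $\cQ$ is spanned by one form $h$, of rank $5$ for $\cH$ and of rank $4$ for $\cG_1(2,5)$. By \eqref{E:hyp}, a nearby map with $\rss=3$ has $(\alpha_2,\alpha_3)=(3,2)$ and $\cQ=\langle\theta\rangle\neq0$, of rank at most $4$. This settles $\cH$.

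Suppose that the general member of $\cG_1(2,5)$ is a limit of such maps with $\theta\ne0$, or of general members of $\cH$. In both cases $\cQ=\langle h\rangle$, and $\rho(A)$ is spanned by one operator $L$, skew for $h$, with $L^2=\lambda$ scalar. In the first case $\lambda\neq0$, and in the second $\rk h=5$. By coordinate changes tending to the identity we arrange that $h=m_1^2+\dots+m_4^2+\delta s_1^2$. After scaling $L$,
\[
L=\begin{pmatrix}K&-\delta b^T\\ b&\kappa\end{pmatrix},\qquad K^T=-K,\qquad b\to(1,0,0,0).
\]
The equation $L^2=\lambda$ reads
\[
bK+\kappa b=0,\qquad K^2-\delta b^Tb=\lambda,\qquad\kappa^2-\delta bb^T=\lambda .
\]
As $bb^T\neq0$, the first equation gives $\kappa=0$ and $bK=0$. So $K$ is a skew operator on the three-dimensional space $b^\perp$, where its square is $\lambda$. Such an operator is singular, so $\lambda=0$. The last equation then gives $\delta=0$. This contradicts both cases.
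\end{proof}

\subsection{Components of semi-simple rank one}
Let $\cZ\subset\Bir(\p^8)$ be the class given by \eqref{E:R} with
\begin{equation}\label{E:Z}
q=(v_2v_3,\ v_1v_3,\ v_1v_2),\qquad \sigma=(v_1w_1-v_3w_3,\ v_2w_2-v_3w_3),\qquad g=(v_2^2+v_3^2,\ v_1^2).
\end{equation}

\begin{lemma}\label{L:cover1}
For $n\leq8$, a map with $\rss=1$ is a limit of maps with $\rss\geq2$, or lies in the closure of $\cZ$.
\end{lemma}

\begin{proof}
Assume first that $R^4=0$. The map is given by
\[
x'=x^2,\qquad v'=xv,\qquad w'=q(v)-xw,\qquad z'=\sigma(v,w)+g(v)-xz .
\]
In three situations we deform $w'$ and $z'$ so that $N$ becomes $x^2y$, where $y=x+\eps\ell(v)$ and $\ell\neq0$. Note that $y'=xy$ belongs to the system, and that $Nx=x'y'$ and $Nv=y'v'$. So it is enough to express $Nw$ and $Nz$.

(i) \emph{$g=0$, which includes $Z=0$.} Take any $\ell$, and put $w'=q(v)-yw$ and $z'=\sigma(v,w)-xz$. Then $Nw=q(v')-x'w'$ and $Nz=-\sigma(v',w')-y'z'$.

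(ii) \emph{$W=V$ and $q(v)=\ell(v)v$.} Use this $\ell$ in (i), and add $g(v,v-\eps w)$ to $z'$. Since $y(v-\eps w)=v'+\eps w'$, the formula for $Nz$ only acquires the term $g(v',v'+\eps w')$.

(iii) \emph{$\dim Z=1$.} Choose $c\in W$ with $\ell=\sigma(\cdot,c)\neq0$, and put
\[
w'=q(v)+\eps\sigma(v,w)c-yw,\qquad z'=\sigma(v,w)+g(v)-yz .
\]
Then $\sigma(v',w')=-x^2\sigma(v,w)$. Hence
\[
Nw=q(v')-\eps\sigma(v',w')c-x'w',\qquad Nz=g(v')-\sigma(v',w')-x'z' .
\]

By Lemma \ref{L:hilb}, only $(3,3,2)$ and $(2,3,2,1)$ remain.

For $(3,3,2)$, write $\sigma(v,w)=\Sigma(v)w$, with $\Sigma$ a $2\times3$ matrix of linear forms. Its generic rank is $2$. Otherwise its two independent rows would be multiples of a constant row, and the components of $q$ would be dependent. If these components have a common factor, we are in case (ii). If not, $q$ is a constant multiple of the vector of signed minors of $\Sigma$, and such data $(q,\sigma,g)$ form an irreducible family.

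For general $\Sigma$ the minors define three non-collinear points, so $q$ and $\sigma$ are as in \eqref{E:Z}. By \eqref{E:g} we can take $g=(c_2v_2^2+c_3v_3^2,\ c_1v_1^2)$. The diagonal torus acts on the $c_i$ through the independent characters $t_i^2/t_1t_2t_3$. So $\cZ$ is dense in this family.

For $(2,3,2,1)$, consider the free algebra with $r^3=0$ on two generators $a,b$. The identities $r^2s=-2r(rs)$ and $r^2(rs)=0$ give $r(r(rs))=0$. Degree three is spanned by $a(ab)$ and $b(ba)$. So degree four is spanned by $a^2b^2$, and degree five vanishes. The free algebra thus has dimension at most $8$, and every two-generated algebra of dimension $8$ is isomorphic to it.

Now $M_3(\C)^+$ is generated by ${\rm diag}(0,1,2)$ and $E_{12}+E_{23}+E_{31}$. Filter it by the degree in these generators. The associated graded algebra is a limit of $M_3(\C)^+$. It has the form $\C e\oplus R$, where $R$ is two-generated of dimension $8$ and satisfies $r^3=0$. So it is the algebra in question.
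\end{proof}

\begin{lemma}\label{L:Z}
The closure of $\cZ$ is an irreducible component of $\Bir(\p^8)$.
\end{lemma}

\begin{proof}
At a base point of \eqref{E:Z} we have $x=0$, and at most one $v_i$ is nonzero. The equations $\sigma+g=0$ then give $v=0$. So $\cB_f$ is supported on $\Lambda=\{x=v=0\}\simeq\p^4$.

At the generic point of $\Lambda$ the Jacobian matrix of $F$ has rank $3$. In the local ring of $\cB_f$ at this point $x=v_2v_3/w_1$, each $v_i$ generates the maximal ideal, and $v_1v_2v_3=w_1xv_1=0$. Hence $\dim\cB_f=4$ and $\deg\cB_f\leq3$.

We compare this with the components of semi-simple rank $2$ and $3$. By \eqref{E:dim} and the proof of Lemma \ref{L:comp2}, we have $(\dim\cB_f,\deg\cB_f)\geq(4,4)$ on those with $\rss=3$ or $\mu\geq4$. (For $\cP(3,4)$, the base scheme contains an intersection of three quadrics in $x=0$.) For $\cP(6,1)$ the base scheme contains $\p(A)=\p^5$.

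For $\cP(5,2)$ and $\cG_2(4,3)$ it contains the $\p^4$ defined by $x=y=m_1=m_2=0$, along which the Jacobian matrix has rank at most $2$. The existence of such a $\p^4$ passes to limits, and it fails for $\cZ$.

Finally, all quadrics in a system of $\cP(4,3)$ have rank at most $6$, whereas $v_1w_1-v_3w_3+v_2^2+v_3^2-xz_1$ has rank $7$. We conclude by Lemma \ref{L:cover1}.
\end{proof}

\subsection{The list of components}
Section \ref{S:comp3} and Lemmas \ref{L:cover2}--\ref{L:Z} together give the following theorem.

\begin{thm}\label{T:comp}
For $n=2,3,4,5,6,7,8$, the space $\Bir(\p^n)$ has respectively
\[
1,\quad1,\quad3,\quad4,\quad9,\quad12,\quad24
\]
irreducible components. Their general members are listed in Table \ref{Tab:comp}.
\end{thm}

\begin{table}[H]
\centering\small
\begin{tabular}{|c|c|c|l|}\hline
$\rss$&$n$&Family&General member\\ \hline\hline
3&$\geq2$&$(n-2,0,0)$&$(v_1^2+\dots+v_n^2,\ xv)$\\
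&$\geq4$&$(\alpha_1,\alpha_2,0)$&$(\xi,\ x_1a,\ x_2b)$, one for each $\alpha_1\geq\alpha_2\geq1$\\
&5&$(1,1,1)$&adjugate of symmetric $3\times3$ matrices\\
&$\geq6$&$(n-4,1,1)$&$(\xi,\ bc\,v-x_1a,\ x_2b,\ x_3c)$, with $v\neq0$ fixed\\
&$\geq6$&$(n-4,1,1)$&$(\det B,\ xB,\ xu,\ Bw)$, with $u\in\C^{n-6}$\\
&7, 8&$(n-5,2,1)$&$(\xi,\ x_1a,\ x_2b,\ a_1b_1+a_2b_2-x_3c)$\\
&7&$(2,2,1)$&$(\det B,\ xB,\ Bw,\ Bw')$, with $B$ symmetric\\
&8&$(3,2,1)$&$(\xi,\ c\psi(b)-x_1a,\ c\varphi(a)-x_2b,\ x_3c)$, with $\varphi\psi=0$, $\psi\varphi=0$\\
&&&\quad and $(\rk\varphi,\rk\psi)=(2,0)$, $(1,1)$ or $(0,2)$\\
&8&$(2,2,2)$&$(\det B,\ xB,\ Bw,\ Bw')$\\
&8&$(2,2,2)$&adjugate of $3\times3$ matrices\\ \hline
2&$\geq4$&$\cP(\alpha,\mu)$&$\rho=0$, $q$ general, one for each $\alpha\geq2$, $\mu\geq1$ except $(2,2)$\\
&6&$\cG_1(2,3)$&$a\cdot m=a_1m_1$,\ \ $q=(0,\ m_1^2+m_2^2)$\\
&7&$\cG_2(3,3)$&$a\cdot m=m_1a_2-m_2a_1$,\ \ $q=(m_1^2,\ m_1m_2,\ m_2^2)$\\
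&8&$\cG_2(4,3)$&$a\cdot m=m_1a_2-m_2a_1$,\ \ $q=(m_1^2,\ m_1m_2,\ m_2^2,\ 0)$\\
&8&$\cG_1(3,4)$&$a\cdot m=a_1m_1$,\ \ $q=(0,q_2,q_3)$, with general conics $q_2,q_3$\\
&8&$\cG_3(3,4)$&$a\cdot m=\sum a_im_i$,\ \ $q_i=c_im_jm_k$, with $\sum c_i=0$\\
&8&$\cF$&$a\cdot m=(a_1m_1,a_2m_2)$,\ \ $q=(0,\ 0,\ m_1^2+\lambda m_1m_2+m_2^2)$\\
&8&$\cG_1(2,5)$&$a\cdot m=a_1m_1$,\ \ $q=(0,\ m_1^2+\dots+m_4^2)$\\
&8&$\cH$&$a\cdot m=(a_1m_1,a_1m_2)$,\ \ $q=(0,\ m_1s_2-m_2s_1+m_3^2)$\\ \hline
1&8&$\cZ$&see \eqref{E:Z}\\ \hline
\end{tabular}\medskip
\caption{The irreducible components of $\Bir(\p^n)$ for $n\leq8$. Here $\xi=(x_2x_3,x_1x_3,x_1x_2)$, $B$ is a $2\times2$ matrix and $w,w'\in\C^2$.}\label{Tab:comp}
\end{table}

For $n=4,5$ these are the types of \cite{semple,BV}. The families $(n-3,1,0)$ and $\cP(n-2,1)$ are the two series of Bruno and Verra, and the maps of the second row are among the monomial maps introduced in \cite{PR}.

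\section{Components made of polynomial automorphisms}

The class $\cZ$ gives a quadratic automorphism of $\C^8$ all of whose small quadro-quadric deformations are again equivalent to polynomial automorphisms. We can decide in which dimensions this happens.

\begin{thm}\label{T:poly}
The space $\Bir(\p^n)$ has an irreducible component consisting of maps equivalent to polynomial automorphisms of $\C^n$ if and only if $n\geq8$.
\end{thm}

\begin{proof}
For $n\leq8$ this is part of Theorem \ref{T:comp}. Let $n\geq9$. We construct a map $f$ with $\rss=1$ that is not a limit of maps with $\rss\geq2$. Since the condition $\rss=1$ is closed, any component through $f$ then has the required property.

Put $d=\lfloor n/2\rfloor$ and $k=n-d-2$, so that $k\geq3$ and $d-k\in\{1,2\}$. Take $V=\C^d$, $W=\C^k$ and $Z=\C^2$. Let $\Sigma$ be a general $2\times3$ matrix of linear forms on $V$, and let $\Delta$ be the vector of its signed minors. In \eqref{E:R} set
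\[
q=(\Delta,h_1,\dots,h_{k-3}),\qquad\sigma(v,w)=\Sigma(v)(w_1,w_2,w_3)^T ,
\]
with general quadrics $h_i$ and general $g$. We first check that, for every hyperplane $V'\subset V$ and $R'=V'\oplus W\oplus Z$:
\begin{enumerate}
\item[(A)] $\dim\cB_f=d$, and the cone $\{r\in R':r^2=0\}$ has dimension $k+2$;
\item[(B)] for general $r\in R'$, multiplication by $r^2$ has rank $2$ on $R'$.
\end{enumerate}

The locus $\Delta=0$ is a general linear section of the Segre threefold, or a cone over this threefold. By Bertini's theorem, $Y=\{q=0\}\subset\p(V)$ is integral and nondegenerate of dimension $d-k$, and it misses $\{\Sigma=0\}$. So the cokernel of $\Sigma$ on $Y$ is a globally generated line bundle $\mathcal L$. The map $g$ defines a general member $\Gamma$ of a very ample subsystem of $|\mathcal L(2)|$. Thus $\Gamma$ is finite, or an integral curve of degree at least $2\deg Y$. In both cases it meets every hyperplane in a finite set.

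Now $(v,w,z)^2=0$ means either that $v=0$, or that $[v]\in\Gamma$ and $w$ lies in an affine hyperplane depending on $v$. These two loci have dimensions $k+2$ and $(d-k)+(k-1)+2=d+1$. Inside $R'$ the second has dimension at most $k+2$. This proves (A).

Multiplication by $r^2$ sends $v'\in V'$ to $\frac12\Sigma(v')\Delta(v)=-\frac12\Sigma(v)\,d\Delta_v(v')$. So (B) holds if $\Delta:V'\to\C^3$ is dominant. On a general $\p^3\subset\p(V)$, the map $\Delta$ is given by the quadrics through a twisted cubic, and its fibres are the secant lines. Any plane meets a general secant line away from the curve. This proves (B).

Suppose that the algebra $J$ of $f$ is the limit of a sequence of algebras with $\rss\geq2$. By (A) and \eqref{E:dim}, every idempotent of trace one in these algebras has $\mu\leq d$. If $\rss=3$, the three values $\mu=\alpha_i+\alpha_j$ add up to $2n-4>3d$, which is impossible. Hence $\rss=2$ and $\alpha\geq n-1-d=k+1$.

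After passing to a subsequence, the nil ideals $A\oplus M$ converge to a nil ideal of $J$ of dimension $n-1$. This is an ideal of codimension one in $R$. So it contains $R^2$ and is one of the spaces $R'$. By (A) and semicontinuity, the elements of square zero in $A\oplus M$ form a cone of dimension at most $k+2$. By \eqref{E:two} this cone contains all the elements $(a,a\cdot m)$. Since $\alpha\geq k+1$, every $\rho(a)$ has rank at most $1$.

The image of a skew operator of rank one lies in the kernel of $q(\cdot,\cdot)$, so $q(M,A\cdot M)=0$. Also $A\cdot(A\cdot M)=0$: if $a\cdot(b\cdot m)\neq0$, then this vector and $b\cdot m$ would be independent elements of the image of $\rho(b)$. Hence $A\cdot M$ annihilates $A\oplus M$. Multiplication by $(a,m)^2=(q(m),a\cdot m)$ on $A\oplus M$ therefore reduces to $\frac12\rho(q(m))$, and has rank at most $1$. In the limit this contradicts (B).
\end{proof}

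\end{document}
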